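\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sltwo}{\mathfrak{sl}_{2}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\half}{\frac{1}{2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\title[A short proof of the loop expansion formula]{A short proof of the topological formula for the loop expansion of the colored Jones polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ito expressed the loop expansion of the colored Jones polynomials of a knot as an infinite sum of traces of Lawrence's representations. We derive his formula from the fact that an antipalindromic polynomial is determined by its lower half. The proof needs neither Kohno's theorem nor a large color limit, and it shows in what sense the sum exists for every braid that closes to a knot.
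\end{abstract}
\maketitle

\section{Introduction}

Let $J_{K,\alpha}(q)$ be the Jones polynomial of a knot $K\subset S^3$ colored by the $\alpha$-dimensional irreducible representation of $\sltwo$, with value $1$ on the unknot. Put $q=e^{\hbar}$ and $z=e^{\hbar\alpha}$. By Melvin and Morton \cite{mm}, these polynomials are the specializations of a single power series in $\hbar\alpha$ and $\hbar$, the \emph{loop expansion}
\[ CJ_K(z,\hbar)=\sum_{s\ge 0}V_K^{(s)}(z)\,\hbar^s\in\Q[[\hbar\alpha,\hbar]]. \]
Its first term is the inverse of the Alexander--Conway polynomial $\Delta_K(z)$ \cite{bg}, and each $\Delta_K^{2s+1}V_K^{(s)}$ is a Laurent polynomial \cite{ro}.

For $K$ the closure of an $n$-braid $\beta$, Ito \cite[Theorem 3.1]{ito} wrote $CJ_K$ as a sum over $m$ of traces of Lawrence's homological representations $L_{n,m}(\beta)$. Park \cite{park} has recently used this formula to relate quantum invariants to periodic orbits of flows. Ito's proof rests on the isomorphism between $L_{n,m}$ and a space of null vectors in a tensor power of a generic Verma module \cite{koh,ito0}, and on the Jackson--Kerler decomposition of that tensor power \cite{jk}. It then verifies a symmetry of the entries of the $R$-matrix and lets $\alpha\to\infty$ term by term. This last step is formal, and the series can diverge even for the unknot (Example \ref{ex:unknot}).

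In this paper we prove the formula (Theorem \ref{thm:main}) without these four steps. We work with the generating series $T=\sum_m t^m\tr L_{n,m}(\beta)$. Up to normalization, $J_{K,\alpha}$ is a value of an antipalindromic polynomial $X(t)$ whose lower half agrees with $T$. Modulo any power of $\hbar$, the series $T$ is a rational function of $t$ whose degree is bounded independently of $\alpha$. For large $\alpha$ this forces
\[ X(t)=T(t)-t^{n(\alpha-1)+1}\,T(t^{-1}), \]
and Ito's formula is the case $t=q^{-1}$. Rationality also gives the infinite sum its meaning.

Several ingredients come from earlier work. Lemma \ref{lem:cycle} is essentially Martel's \cite[Lemma 3.12]{ma1}. Lemma \ref{lem:rat} applies to Lawrence's matrices Rozansky's method \cite{ro} of treating the $R$-matrix as a perturbed Burau matrix. The cells in which we write these matrices, and the dual cubes, are taken from Bigelow \cite{big}; a related explicit model is in \cite[Section 4]{park}. The statement of Proposition \ref{prop:verma} also follows from \cite{koh,ito0,jk}. We prove it by a short computation with $q$-exponentials, suggested by the picture of a quantum group generator as a loop around the punctures \cite{fw,ma2}. Our contribution is this computation and the palindromic argument. All the lemmas and propositions are proved below, from textbook facts and Bigelow's basis.

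\section{Traces of quantum and homological representations}

We write $[k]_q=(q^{k/2}-q^{-k/2})/(q^{1/2}-q^{-1/2})$ and
\[ (k)_q=\frac{q^k-1}{q-1},\qquad (k)_q!=(1)_q\cdots(k)_q,\qquad \exp_q(u)=\sum_{k\ge0}\frac{u^k}{(k)_q!}. \]
We use two classical forms of the $q$-binomial theorem \cite[Section IV.2]{kas}:
\begin{equation}\label{eq:qexp}
\exp_q(A+B)=\exp_q(A)\exp_q(B)\ \text{ if } BA=qAB,\qquad
\exp_q(u)^{-1}=\sum_{j\ge0}q^{\binom j2}\frac{(-u)^j}{(j)_q!}.
\end{equation}
The exponent sum of $\beta\in B_n$ is denoted by $e(\beta)$.

\subsection{Quantum representations}

We recall the definition of $J_{K,\alpha}$, working over the field $\C((\hbar))$; see \cite[Chapter 4]{oht}. Fix an integer $\alpha\ge2$ and put $\lambda=\alpha-1$. Let $M$ be the module over quantum $\sltwo$ with basis $v_0,v_1,\dots$ and
\[ Hv_i=(\lambda-2i)v_i,\qquad Ev_i=v_{i-1},\qquad Fv_i=[i+1]_q[\lambda-i]_q\,v_{i+1}\qquad(v_{-1}=0). \]
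The vectors $v_0,\dots,v_\lambda$ span a submodule $V$, which is the irreducible module of dimension $\alpha$. On a tensor product, $E$ acts as $E\otimes q^{H/2}+1\otimes E$. The universal $R$-matrix has the form
\[ \mathcal R=q^{H\otimes H/4}\Bigl(1+\sum_{k\ge1}c_k\,E^k\otimes F^k\Bigr), \]
with scalars $c_k$ that we will not need. Let $\tau$ be the flip of two factors. The braid group acts on $M^{\otimes n}$ by module automorphisms, with $\sigma_i$ acting as $\mathsf R=q^{-\lambda^2/4}\tau\mathcal R$ on the factors $i$ and $i+1$. It preserves
\[ M_{n,m}=\operatorname{span}\{v_{i_1}\otimes\dots\otimes v_{i_n}\mid i_1+\dots+i_n=m\}\quad\text{and}\quad V_{n,m}=M_{n,m}\cap V^{\otimes n}. \]
If $K$ is the closure of $\beta$, then
\begin{equation}\label{eq:jones}
[\alpha]_q\,J_{K,\alpha}(q)=q^{-\lambda e(\beta)/2}\sum_{m=0}^{n\lambda}q^{n\lambda/2-m}\tr(\beta|V_{n,m}).
\end{equation}
The prefactor is the product of the framing correction $q^{-(\alpha^2-1)e(\beta)/4}$ and the scalar $q^{\lambda^2e(\beta)/4}$ that we removed from the braiding.

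Since $V^{\otimes n}$ is a direct sum of finite-dimensional irreducible modules \cite[Chapter 2]{jan}, the map $F^{n\lambda-2m}\colon V_{n,m}\to V_{n,n\lambda-m}$ is bijective for $2m\le n\lambda$. It commutes with $\beta$, so
\begin{equation}\label{eq:sym}
\tr(\beta|V_{n,m})=\tr(\beta|V_{n,n\lambda-m}).
\end{equation}

\subsection{Lawrence's representations}

Let $D_n$ be the disc $|w|\le n+1$ punctured at $p_i=i$ for $1\le i\le n$, and let $C_{n,m}$ be the space of $m$-element subsets of $D_n$. It carries a rank one local system over $\Z[x^{\pm1},d^{\pm1}]$, with monodromy $x$ when a point circles a puncture and $d$ when two points are exchanged. These motions and the half twist $\sigma_i$ are all counterclockwise. \emph{Lawrence's representation} $L_{n,m}$ \cite{law} is the action of $B_n$ on the $m$-th locally finite homology of $C_{n,m}$ with these coefficients. Thus $L_{n,0}$ is trivial and $L_{n,1}$ is the reduced Burau representation. From now on $d=-q$, and we put
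\[ T(t,x)=\sum_{m\ge0}t^m\tr L_{n,m}(\beta). \]

By \cite[Lemma 3.1]{big}, the homology is free on the open cells $U_{\be}$, where $\be=(e_1,\dots,e_{n-1})\in\Z_{\ge0}^{n-1}$ has sum $m$, and $U_\be$ consists of the configurations with $e_i$ points on each interval $I_i=(p_i,p_{i+1})$. The standard multiforks used in \cite{ito} are nonzero multiples of these cells (see the Appendix), so they give the same traces.

Denote the basis dual to $\{U_\be\}$ by the monomials $y_1^{e_1}\cdots y_{n-1}^{e_{n-1}}$, and set $y_0=y_n=0$. Let $\Lambda_i(q;a,b,c)$ be the operator on polynomials that commutes with multiplication by every variable other than $y_i$ and sends
\begin{equation}\label{eq:Lambda}
y_i^{\,r}\longmapsto\sum_{k+j+l=r}q^{\binom j2}\frac{(r)_q!}{(k)_q!\,(j)_q!\,(l)_q!}\,(ay_{i-1})^k(by_i)^j(cy_{i+1})^l .
\end{equation}
For $q=1$ this is the linear substitution $y_i\mapsto ay_{i-1}+by_i+cy_{i+1}$.

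\begin{proposition}\label{prop:matrix}
The transposes of $L_{n,m}(\sigma_i)$ and $L_{n,m}(\sigma_i^{-1})$ are the degree $m$ parts of $\Lambda_i(q;x,-x,1)$ and $\Lambda_i(q^{-1};1,-x^{-1},x^{-1})$, respectively.
\end{proposition}

The reason is that a half twist lays three arcs over $I_i$, and the $q$-trinomial coefficient counts the shuffles of the points on them. The count is written out in the Appendix. For $n=2$ we get $L_{2,m}(\sigma_1)=(-x)^m(-d)^{\binom m2}$, which is the normalization of \cite{ito}.

\subsection{Comparison of the traces}

\begin{proposition}\label{prop:verma}
For every $\beta\in B_n$ we have $(1-t)\sum_{m\ge0}t^m\tr(\beta|M_{n,m})=T(t,q^{-\lambda})$.
\end{proposition}

\begin{proof}
Put $x=q^{-\lambda}$, and consider on $M^{\otimes n}$ the locally nilpotent operators
\[ E_i=1^{\otimes(i-1)}\otimes E\otimes(q^{H/2})^{\otimes(n-i)},\qquad Y_i=E_{i+1}+\dots+E_n,\qquad Y_n=0. \]
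Since $Y_j$ is the action of $E$ on the last $n-j$ factors, it commutes with $\sigma_i$ for $j\ne i$. Also $E_iY_i=qY_iE_i$, so by \eqref{eq:qexp}
\begin{equation}\label{eq:split}
\exp_q(cY_{i-1})=\exp_q(cY_i)\exp_q(cE_i)\quad\text{for every scalar }c.
\end{equation}

Let $\xi_0,\xi_1,\dots$ be the linear forms dual to $v_0,v_1,\dots$. Operators act on forms from the right, by composition. The forms
\[ \eta_{\bff}=\xi_0^{\otimes n}\,Y_{n-1}^{f_{n-1}}\cdots Y_1^{f_1}Y_0^{f_0},\qquad f_0+\dots+f_{n-1}=m, \]
are a basis of $M_{n,m}^*$. This follows by induction on $n$: for a homogeneous form $\eta$ on $M^{\otimes(n-1)}$, the form $(\xi_0\otimes\eta)Y_0^{f}$ is a nonzero multiple of $\xi_f\otimes\eta$ plus terms whose first factor is $\xi_k$ with $k<f$.

As $\xi_0F=0$, we have $(\xi_0\otimes\xi_j)\mathsf R=q^{-j\lambda/2}\,\xi_j\otimes\xi_0$. Together with $\xi_0q^{H/2}=q^{\lambda/2}\xi_0$, this gives $\zeta E_{i+1}^{\,j}\sigma_i=\zeta(xE_i)^j$ for every form of the shape $\zeta=\xi_0^{\otimes(i+1)}\otimes\zeta'$. The form $\zeta\exp_q(Y_{i+1})$ has the same shape, so two applications of \eqref{eq:split} give
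\begin{align*}
\zeta\exp_q(Y_i)\,\sigma_i&=\zeta\exp_q(Y_{i+1})\exp_q(E_{i+1})\,\sigma_i\\
&=\zeta\exp_q(Y_{i+1})\exp_q(xE_i)\\
&=\zeta\exp_q(Y_{i+1})\exp_q(xY_i)^{-1}\exp_q(xY_{i-1}).
\end{align*}
Take $\zeta=\xi_0^{\otimes n}Y_{n-1}^{f_{n-1}}\cdots Y_{i+1}^{f_{i+1}}$ and compare homogeneous parts, using \eqref{eq:qexp}:
\[ \zeta\,Y_i^{f_i}\sigma_i=\sum_{k+j+l=f_i}q^{\binom j2}\frac{(f_i)_q!}{(k)_q!\,(j)_q!\,(l)_q!}\;\zeta\,Y_{i+1}^{\,l}(-xY_i)^j(xY_{i-1})^k. \]
Multiply on the right by $Y_{i-1}^{f_{i-1}}\cdots Y_0^{f_0}$, which commutes with $\sigma_i$, and write $\eta_\bff$ as $y_0^{f_0}\cdots y_{n-1}^{f_{n-1}}$. Then $\sigma_i$ acts by the rule \eqref{eq:Lambda} for $\Lambda_i(q;x,-x,1)$, except that $y_0$ is not set to zero. The exponent of $y_0$ never decreases, so the action is block triangular. By Proposition \ref{prop:matrix} its diagonal blocks are the transposes of $L_{n,m-f_0}$ for $0\le f_0\le m$. Hence $\tr(\beta|M_{n,m})=\sum_{k\le m}\tr L_{n,k}(\beta)$.
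\end{proof}

\begin{lemma}\label{lem:cycle}
If $\beta$ closes to a knot and $m<n\alpha$, then $\tr(\beta|M_{n,m})=\tr(\beta|V_{n,m})$.
\end{lemma}

\begin{proof}
Since $V$ is a submodule, $\mathsf R^{\pm1}$ interchanges $V\otimes M$ and $M\otimes V$. So $\beta$ takes tensors with $r$-th factor in $V$ to sums of tensors with $\pi(r)$-th factor in $V$, where $\pi$ is the permutation of $\beta$. If the diagonal entry of $\beta$ at $v_{i_1}\otimes\dots\otimes v_{i_n}\in M_{n,m}$ is nonzero, the set $\{r\mid i_r\le\lambda\}$ is therefore $\pi$-invariant. It is nonempty because $m<n\alpha$, and $\pi$ is an $n$-cycle, so it contains every $r$.
\end{proof}

\section{The topological formula for the loop expansion}

Let $\beta\in B_n$ close to a knot, and put $\delta(t,x)=\det(I-tL_{n,1}(\beta))$. At $x=1$, the map $L_{n,1}(\beta)$ is the action of an $n$-cycle on the vectors in $\Z^n$ with coordinate sum zero. Hence
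\begin{equation}\label{eq:delta}
\delta(t,1)=1+t+\dots+t^{n-1},\qquad\text{and in particular}\qquad\delta(1,1)\ne0.
\end{equation}

\begin{lemma}\label{lem:rat}
The coefficient of $\hbar^s$ in $T(t,x)$ lies in $\delta(t,x)^{-2s-1}\,\Q[t,x^{\pm1}]$.
\end{lemma}

\begin{proof}
With $\gamma(u)=\log\frac{e^u-1}{u}\in u\Q[[u]]$ we have $\log\frac{(r)_q!}{r!}=\sum_{k=1}^r\bigl(\gamma(k\hbar)-\gamma(\hbar)\bigr)$. For $s\ge1$, the coefficient of $\hbar^s$ here is a polynomial in $r$ of degree at most $s+1\le 2s$. So the ratio of a term of \eqref{eq:Lambda} to its value at $q=1$ is a series $\rho(k,j,l;\hbar)$ whose $\hbar^s$-coefficient is a polynomial in $k,j,l$ of degree at most $2s$, and
\[ \Lambda_i(q^{\pm1};a,b,c)=\rho(a\partial_a,b\partial_b,c\partial_c;\pm\hbar)\,\Lambda_i(1;a,b,c). \]
Write $\beta$ as a word in the $\sigma_i^{\pm1}$ and give each letter its own variables $a,b,c$. The corresponding product of the operators $\Lambda_i(1;a,b,c)$ is a linear substitution $B$, whose graded trace is $\sum_mt^m\tr\Sym^mB=\det(I-tB)^{-1}$. Thus the $\hbar^s$-coefficient of $T$ is obtained by applying to $\det(I-tB)^{-1}$ a differential operator of order at most $2s$ with polynomial coefficients, and then giving the variables their values from Proposition \ref{prop:matrix}. At these values $\det(I-tB)=\delta(t,x)$.
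\end{proof}

We read an infinite sum $\sum_m a_m$ in the sense of Abel, one power of $\hbar$ at a time: each $\hbar$-coefficient of $\sum_m a_mt^m$ must be a rational function of $t$ that is regular at $t=1$, and we evaluate it there. This is how the series are summed in the examples of \cite{ito} and in its application to the Alexander polynomial. When the ordinary sum converges, say as a Laurent series in $z^{-1/2}$, it has the same value, as one sees by clearing the denominator.

By Lemma \ref{lem:rat} and Taylor's formula, the $\hbar^s$-coefficient of $T(q^{\pm1}t,qz^{-1})$ has denominator $\delta(t,z^{-1})^{2s+1}$. So by \eqref{eq:delta} the two sums
\begin{equation}\label{eq:abel}
\sum_{m\ge0}q^{\pm m}\tr L_{n,m}(\beta)\big|_{x=qz^{-1}}=T(q^{\pm1},qz^{-1})
\end{equation}
exist, and their $\hbar^s$-coefficients lie in $\delta(1,z^{-1})^{-2s-1}\Q[z^{\pm1}]$. These coefficients are regular at $z=1$, so $z=e^{\hbar\alpha}$ turns both sums into power series in $\hbar\alpha$ and $\hbar$.

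\begin{theorem}[Ito]\label{thm:main}
If the closure of $\beta\in B_n$ is a knot $K$, then
\[ CJ_K(z,\hbar)=\frac{z^{-\half e(\beta)}q^{\half e(\beta)}}{z^{\half}-z^{-\half}}\sum_{m=0}^{\infty}\Bigl(z^{\frac n2}q^{\frac{1-n-2m}2}-z^{-\frac n2}q^{\frac{-1+n+2m}2}\Bigr)\tr L_{n,m}(\beta)\big|_{x=qz^{-1},\,d=-q}. \]
\end{theorem}

\begin{proof}
For an integer $\alpha=\lambda+1\ge2$ put
\[ X(t)=(1-t)\sum_{m=0}^{n\lambda}t^m\tr(\beta|V_{n,m}),\qquad T(t)=T(t,q^{-\lambda}). \]
By \eqref{eq:sym}, and by Proposition \ref{prop:verma} with Lemma \ref{lem:cycle},
\begin{equation}\label{eq:two}
X(t)=-t^{n\lambda+1}X(t^{-1}),\qquad X(t)\equiv T(t)\pmod{t^{n\alpha}}.
\end{equation}

Fix $N$ and compute modulo $\hbar^N$. In Lemma \ref{lem:rat} put $x=q^{-\lambda}$ and expand in powers of $x-1$, noting that $(x-1)^N=0$. By \eqref{eq:delta} we get $T(t)=P(t)/\Phi(t)$, where $\Phi$ is a power of $1+t+\dots+t^{n-1}$ independent of $\lambda$, and $P$ is a polynomial whose degree is bounded independently of $\lambda$. Put $\nu=n\lambda+1+\deg\Phi$ and
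\[ Z(t)=\Phi(t)X(t)-P(t)+t^{\nu}P(t^{-1}). \]
Since $\Phi(t)=t^{\deg\Phi}\Phi(t^{-1})$, the first part of \eqref{eq:two} gives $Z(t)=-t^\nu Z(t^{-1})$. By the second part, $Z$ has no terms of degree less than $\min(n\alpha,\nu-\deg P)$. For large $\alpha$ this minimum exceeds $\nu/2$, and then $Z=0$. Dividing by $\Phi$, we obtain
\[ X(t)=T(t)-t^{n\lambda+1}T(t^{-1}). \]

We may put $t=q^{-1}$, because $\Phi(1)\ne0$. By \eqref{eq:jones},
\begin{align*}
(q^{\frac\alpha2}-q^{-\frac\alpha2})J_{K,\alpha}(q)&=q^{-\frac{\lambda e(\beta)}2}\,q^{\frac{n\lambda+1}2}X(q^{-1})\\
&=q^{-\frac{\lambda e(\beta)}2}\Bigl(q^{\frac{n\lambda+1}2}T(q^{-1})-q^{-\frac{n\lambda+1}2}T(q)\Bigr).
\end{align*}
For $z=q^\alpha$ we have $q^{-\lambda}=qz^{-1}$ and $q^{\frac{n\lambda+1}2}=z^{\frac n2}q^{\frac{1-n}2}$. In view of \eqref{eq:abel}, the two sides of the theorem, multiplied by $z^{\half}-z^{-\half}$, therefore agree modulo $\hbar^N$ for all large integers $\alpha$. Both are power series in $\hbar\alpha$ and $\hbar$, so they are series in $\hbar$ whose coefficients are polynomials in $\alpha$. The first $N$ of these polynomials agree at infinitely many integers and hence coincide. As $N$ is arbitrary, the theorem follows.
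\end{proof}

\begin{example}[Two-strand braids]
For $\beta=\sigma_1^p$ and $x=q^{-\lambda}$ we have $\tr L_{2,m}(\beta)=(-1)^{pm}q^{-pm(2\lambda+1-m)/2}$. For odd $p$ this changes sign under $m\mapsto2\lambda+1-m$, as \eqref{eq:two} predicts. For even $p$, when the closure is not a knot, it does not.
\end{example}

\begin{example}[A divergent series]\label{ex:unknot}
The braid $\beta=\sigma_1\sigma_2^{-1}$ closes to the unknot and has $\delta(t,x)=1+(x-1+x^{-1})t+t^2$. At $\hbar=0$ we have $T=1/\delta$. This has a pole in $|t|\le1$ for every $x\in\C^*$, so the traces never tend to zero. Their Abel sum is $(z+1+z^{-1})^{-1}$, and the theorem gives $V_K^{(0)}=1$.
\end{example}

Ito deduced the Melvin--Morton--Rozansky conjecture from his formula. With Lemma \ref{lem:rat}, the rationality of the higher terms follows as well.

\begin{corollary}[\cite{bg,ro}]
We have $V_K^{(0)}=1/\Delta_K$, and $\Delta_K^{2s+1}V_K^{(s)}\in\Q[z^{\pm1}]$ for all $s$.
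\end{corollary}

\begin{proof}
Burau's formula \cite[Section 3.4]{kt} says that
\[ \delta(1,z^{-1})=z^{-\half e(\beta)}\,\frac{z^{\frac n2}-z^{-\frac n2}}{z^{\half}-z^{-\half}}\,\Delta_K(z). \]
Since $T=1/\delta$ at $\hbar=0$, the first claim follows. Next, $e(\beta)\equiv n-1\pmod 2$, so by the theorem and \eqref{eq:abel} the function $\Delta_K^{2s+1}V_K^{(s)}$ is rational in $z$, and its poles in $\C^*$ satisfy $z^n=1$. Using $\beta\sigma_n\in B_{n+1}$ instead, we see that they also satisfy $z^{n+1}=1$. There is no pole at $z=1$, because $V_K^{(s)}$ is a power series in $\log z$.
\end{proof}

\appendix
\section{The matrices of Lawrence's representation}

\begin{proof}[Proof of Proposition \ref{prop:matrix}]
A lift of a configuration $\{w_1,\dots,w_m\}$ to the covering that defines the local system is a choice of real values for the angles
\[ \theta=\sum_{r,s}\arg(w_r-p_s),\qquad\theta'=2\sum_{r<s}\arg(w_s-w_r). \]
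The deck transformations $x$ and $d$ add $2\pi$ to $\theta$ and $\theta'$, respectively. We orient $U_\be$ by the coordinates $w_1<\dots<w_m$, and lift it by taking $\arg(w_r-p_s)\in\{0,\pi\}$ and $\theta'=0$. A braid acts on lifts by following $\theta$ and $\theta'$ along an isotopy of the disc, which moves the punctures too.

Choose $m$ distinct vertical chords of the disc, $f_h$ of them through $I_h$ for each $h$. Their product is a cube with boundary in $\partial C_{n,m}$, which meets $U_\bff$ once and misses the other cells. So the coefficient of $U_\bff$ in a cycle is its intersection number with this cube. To find the contribution of an intersection point, we slide the $w_r$ along the chords to the real axis and compare the orientation and the angles with those of $U_\bff$.

Realize $\sigma_i$ by an isotopy that is supported in the strip $i-\half<\operatorname{Re}w<i+\frac32$ and rotates $I_i$ rigidly through $\pi$. We may take the images of $I_{i\pm1}$ to be graphs over the real axis. The image of $I_{i-1}$ passes below $p_i$ and ends at $p_{i+1}$. The image of $I_{i+1}$ starts at $p_i$ and passes above $p_{i+1}$. Thus three layers lie over $I_i$, coming from $I_{i-1}$, $I_i$, $I_{i+1}$ in order from bottom to top.

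An intersection point of $\sigma_iU_\be$ with the cube assigns a layer to each chord through $I_i$. So it is a word in the ordered alphabet bottom $<$ middle $<$ top. If these letters occur $k$, $j$, $l$ times, then
\[ f_i=k+j+l,\qquad(e_{i-1},e_i,e_{i+1})=(f_{i-1}+k,\;j,\;f_{i+1}+l), \]
and $e_h=f_h$ otherwise. Here $k=0$ if $i=1$, and $l=0$ if $i=n-1$. We keep the numbering of the points from $U_\be$. The contribution of the word is a product of two kinds of factors.

\emph{Single points.} Along the bottom arc $\arg(w-p_i)$ goes from $\pi$ to $2\pi$, whereas it is $0$ on $I_i$. So a point of the bottom layer gives $x$. Along the top arc, followed from its fixed right end, $\arg(w-p_{i+1})$ goes from $0$ to $\pi$, which is its value on $I_i$. So a point of the top layer gives $1$. For a point of the middle layer, the rotation adds $\pi$ to two terms of $\theta$ and reverses the direction of the arc, which gives $-x$.

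\emph{Pairs.} Let $r<s$. If both points come from $I_i$, the rotation reverses their order and turns $\arg(w_s-w_r)$ from $0$ to $\pi$. Otherwise, either $w_r$ can be moved along its interval to the left of the strip, or $w_s$ to the right of it. In that position $\arg(w_s-w_r)$ stays in $(-\frac\pi2,\frac\pi2)$ during the isotopy. On the image arcs $w_s$ is never directly below $w_r$, so by continuity the argument lies in $(-\frac\pi2,\frac{3\pi}2)$ in every position. Hence, after sliding to the real axis, it is $0$ if the pair has kept its order and $\pi$ if the order is reversed. Each reversed pair gives $d$ from $\theta'$ and $-1$ from the orientation, that is, $-d=q$.

The reversed pairs are the $\binom j2$ pairs in the middle layer and the inversions of the word. By MacMahon's formula \cite[Section 1.7]{sta}, the sum of $q^{\#\text{inversions}}$ over all words with given $k,j,l$ is the $q$-trinomial coefficient. So the coefficient of $U_\bff$ in $\sigma_iU_\be$ is
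\[ x^k(-x)^j\,q^{\binom j2}\frac{(k+j+l)_q!}{(k)_q!\,(j)_q!\,(l)_q!}, \]
as claimed.

For $\sigma_i^{-1}$ the picture is reflected in the real axis. A reversed pair now has argument $-\pi$ and gives $q^{-1}$. Along the image of $I_{i-1}$, the angle $\arg(w-p_i)$ goes from $\pi$ to $0$. Along the image of $I_{i+1}$, the angle $\arg(w-p_{i+1})$ goes from $0$ to $-\pi$. So the points over $I_i$ that come from $I_{i-1}$, $I_i$, $I_{i+1}$ give $1$, $-x^{-1}$, $x^{-1}$, respectively.
\end{proof}

The standard multifork $\mathbb F_\be$ of \cite{ito} is a product of $m$ disjoint arcs, $e_i$ of them parallel to $I_i$. The same count, with $e_i$ layers over $I_i$ and one point in each, shows that $\mathbb F_\be$ is a unit times $\prod_i(e_i)_q!\,U_\be$. So multiforks and cells differ by a diagonal change of basis over the quotient field, and they give the same traces.

\end{document}
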